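\documentclass[12pt,reqno]{amsart}

\usepackage{a4,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{examples}[thm]{Examples}

\newenvironment{parts}{\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm,itemsep=1mm]}{\end{enumerate}}

\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Path}{Path}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}

\title[Consecutive orderings: a short proof]{A short proof that atomicity and well quasi-order are decidable for consecutive orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDevitt and Ru\v{s}kuc proved that atomicity and well quasi-order are decidable for sets of words, and sets of permutations, defined by finitely many forbidden consecutive patterns.
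We give a single short proof for both kinds of object.
It is based on twins: pairs of distinct elements with the same proper prefixes and suffixes.
The lengths of twins can be read off a finite graph.
If they are unbounded, the set is not well quasi-ordered; if they are bounded, then, up to finitely many elements, it is the poset of paths in a finite graph.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper we give a new proof of two theorems of McDevitt and Ru\v{s}kuc \cite{MR}.

\begin{thm}
\label{thm:words}
There are algorithms which take a finite alphabet $A$ and a finite set $B$ of words over $A$, and determine whether the set of words over $A$ having no factor in $B$ is
\textup{(i)} atomic; \textup{(ii)} well quasi-ordered.
\end{thm}

\begin{thm}
\label{thm:perms}
There are algorithms which take a finite set $B$ of permutations, and determine whether the set of permutations having no factor in $B$ is
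\textup{(i)} atomic; \textup{(ii)} well quasi-ordered.
\end{thm}

The theorems originate in McDevitt's thesis \cite{McD}, except for Theorem~\ref{thm:words}(ii), which is due to Atminas, Lozin and Moshkov \cite{ALM}.

Here is the terminology.
The \emph{pattern} of a sequence of $n$ distinct real numbers is the permutation of $1,\dots,n$ whose entries are in the same relative order.
A \emph{factor} of a word is a block of consecutive letters, and a factor of a permutation is the pattern of a block of consecutive entries.
\emph{Prefixes} and \emph{suffixes} are the factors given by initial and final blocks.
The \emph{consecutive ordering} is defined by $x\leq y$ if $x$ is a factor of $y$, and $\Av(B)$ denotes the set of elements with no factor in $B$.

A downward closed set $C$ is \emph{atomic} if it is not the union of two proper downward closed subsets.
This holds precisely when every two elements of $C$ have a common upper bound in $C$.
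Indeed, if $x,y\in C$ have none, then $C$ is the union of its proper subsets $C\cap\Av(x)$ and $C\cap\Av(y)$; and if $C=D\cup E$ is a proper decomposition, then $x\in C\setminus D$ and $y\in C\setminus E$ have none.

A poset is \emph{well quasi-ordered} (\emph{wqo}) if it has no infinite antichain and no infinite strictly descending chain.
We use two standard facts \cite[Section 2]{Hig}: a poset is wqo if and only if every infinite sequence $x_1,x_2,\dots$ in it has $x_i\leq x_j$ for some $i<j$; and the direct product of two wqo posets is wqo.
No other result is assumed.

The method of \cite{MR} is to represent the elements of $\Av(B)$ by paths in a finite graph.
Ironmonger and Ru\v{s}kuc have since applied it to equivalence relations \cite{IR1} and to many other structures \cite{IR2}.
The difficulty with permutations is that a path may represent several of them.
To decide wqo in spite of this, \cite[Section 7]{MR} decomposes the graph into `bicycles', classifies how the entries of a permutation move as its path winds around a cycle, and shows that in the absence of `ambiguous cycles' and `splittable pairs' long permutations are controlled by finitely many `cores'.
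This takes more than a dozen lemmas.

We keep the graphs, but need none of this analysis.
All ambiguity comes from \emph{twins}, which are the parallel edges of the graphs.
We show that their maximum length is computable (Lemma~\ref{lem:compute}), and that a wqo set contains only finitely many of them (Theorem~\ref{thm:wqo}).
In that case the ambiguity disappears on passing to a larger graph.
To our knowledge these two steps, and the resulting criterion for wqo, are new.
We do not recover the description in \cite{MR} of the shape of the permutations in a wqo set, and we make no claims about efficiency.

The other ingredients have earlier sources, although we prove everything we use.
Theorem~\ref{thm:paths} is a multigraph version of part of \cite[Theorem 3.1]{MR}, and Theorem~\ref{thm:atomic} recasts the atomicity criteria of \cite{MR}.
The idea of turning an ambiguous cycle into an in-out cycle of a larger graph, which ends our proof of Theorem~\ref{thm:wqo}, appears in \cite[Lemma 7.1]{MR}.
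Lemma~\ref{lem:glue} is essentially the property called validity in \cite{IR2}.
Overlap graphs of permutations go back to Chung, Diaconis and Graham \cite{CDG}.
Twins were named, and identified as parallel edges, by Kitaev, Potapov and Vajnovszki \cite{KPV} in work on universal cycles.
The connection between ambiguity and entries of adjacent value is due to Avgustinovich and Kitaev \cite{AK}.
Using the order type of finitely many numbers as a finite state, as in Lemma~\ref{lem:compute}, is a familiar device from automata theory.

Sections~\ref{sec:paths} and \ref{sec:overlap} deal with graphs, and Section~\ref{sec:twins} with twins.
Part (i) of both theorems is proved in Section~\ref{sec:atomic}, and part (ii) in Section~\ref{sec:wqo}, each time as a corollary of a characterisation.

We end with some notation.
Throughout, $B$ is a finite set of words or of permutations, $C:=\Av(B)$, and $b\geq 2$ is an integer at least as large as the length of every member of $B$.
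Thus an element of length at least $b$ belongs to $C$ if and only if all its factors of length $b$ do.
The length of $x$ is $|x|$.
We write $C_n$ and $C_{\geq n}$ for the sets of elements of $C$ of length $n$ and of length at least $n$; each $C_n$ is finite and computable.
The prefix and suffix of $x$ of length $|x|-1$ are $\pre(x)$ and $\suf(x)$.

\section{Paths in directed multigraphs: wqo}
\label{sec:paths}

Our graphs are finite and directed, and may have loops and parallel edges.
A \emph{path} of length $n\geq 0$ is a sequence $v_0e_1v_1\dots e_nv_n$ in which $e_i$ is an edge from $v_{i-1}$ to $v_i$; repetitions are allowed.
It is a \emph{cycle} if $n\geq 1$, $v_0=v_n$, and $v_1,\dots,v_n$ are distinct.
A path that repeats a vertex contains a cycle, and an edge from $u$ to $v$ lies on a cycle if and only if there is a path from $v$ to $u$.
We write $\Path(G)$ for the set of paths in $G$, ordered by containment as a consecutive subpath.
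Following \cite{MR}, a cycle is \emph{in-out} if it has a vertex of in-degree $>1$ and a vertex of out-degree $>1$.

\begin{thm}
\label{thm:paths}
The poset $\Path(G)$ is wqo if and only if $G$ has no in-out cycle.
\end{thm}

\begin{proof}
($\Rightarrow$)
Suppose $\gamma$ is an in-out cycle.
There are edges $f$ and $g$ not on $\gamma$, possibly equal, such that $f$ ends and $g$ starts at a vertex of $\gamma$.
Infinitely many paths begin with $f$, continue along $\gamma$, and finish with $g$.
In each of them only the first and last edges are off $\gamma$, so they form an antichain.

($\Leftarrow$)
Let $G$ have $N$ vertices, and let $\pi=v_0e_1\dots e_nv_n$ be a path with $n>N+1$.
Then $v_1$ has in-degree $1$ or $v_{n-1}$ has out-degree $1$.
For suppose not.
The subpath from $v_1$ to $v_{n-1}$ repeats a vertex, and so contains a cycle $\gamma$.
The first of $v_1,\dots,v_{n-1}$ to lie on $\gamma$ has in-degree $>1$, since it is either $v_1$ or is entered from outside $\gamma$.
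Dually, the last has out-degree $>1$.
So $\gamma$ is in-out, a contradiction.

Delete $e_1$ or $e_n$ accordingly, and repeat.
This shows that every path can be written as $\xi\kappa\eta$, where $|\kappa|\leq N+1$, each edge of $\xi$ is the only edge into its end vertex, and each edge of $\eta$ is the only edge out of its start vertex.
There are finitely many choices for $\kappa$, and the product order on pairs of non-negative integers is wqo.
So any infinite sequence of paths has a term $\xi\kappa\eta$ and a later term $\xi'\kappa\eta'$ with $|\xi|\leq|\xi'|$ and $|\eta|\leq|\eta'|$.
Then $\xi'$ must end with $\xi$ and $\eta'$ must begin with $\eta$, so the first of these paths is a subpath of the second.
\end{proof}

\section{Consecutive orderings and overlap graphs}
\label{sec:overlap}

Let $m\geq b-1$.
The \emph{overlap graph} $\Gamma_m$ has vertex set $C_m$ and edge set $C_{m+1}$, the edge $x$ going from $\pre(x)$ to $\suf(x)$.
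Each $x\in C_{\geq m}$ traces a path $\Pi_m(x)$, whose vertices and edges are the factors of $x$ of lengths $m$ and $m+1$, read from left to right.
The subpaths of $\Pi_m(x)$ are exactly the paths $\Pi_m(y)$ with $y\leq x$ and $|y|\geq m$.
In particular, $\Pi_m$ is order preserving.

\begin{lemma}
\label{lem:glue}
Let $x,y\in C_{\geq m}$, and suppose that $\Pi_m(x)$ ends where $\Pi_m(y)$ starts.
Then some $z\in C$ has prefix $x$, suffix $y$, and $\Pi_m(z)=\Pi_m(x)\Pi_m(y)$.
Consequently, $\Pi_m$ maps $C_{\geq m}$ onto $\Path(\Gamma_m)$.
\end{lemma}

\begin{proof}
For words, let $z$ be $x$ followed by all but the first $m$ letters of $y$.
For permutations, first give $y$ new real values, preserving its pattern, so that its first $m$ entries are the last $m$ entries of $x$ and its other entries do not occur in $x$.
This is possible because the two blocks have the same pattern and every open interval is infinite.
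Now proceed as for words, and let $z$ be the pattern of the result.

Every block of $z$ of length at most $m+1$ lies within the copy of $x$ or within the copy of $y$.
Hence $z\in C$, because $b\leq m+1$, and $z$ traces the required path.
For the last assertion, glue the edges of a given path together one at a time.
\end{proof}

\begin{cor}
\label{cor:inout}
If some $\Gamma_m$ has an in-out cycle then $C$ is not wqo.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:paths} there is an infinite antichain of paths.
Choosing a preimage of each under $\Pi_m$ gives an infinite antichain in $C$.
\end{proof}

\section{Consecutive orderings: twins}
\label{sec:twins}

Two distinct elements $x,x'\in C_{\geq 2}$ are \emph{twins} if $\pre(x)=\pre(x')$ and $\suf(x)=\suf(x')$.
Twins have the same length, and the same proper factors in the same positions.
Let $t$ be the least integer $\geq b$ such that $C$ has no twins longer than $t$, and put $t:=\infty$ if there is no such integer.

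\begin{lemma}
\label{lem:iso}
If $t$ is finite, then $\Pi_{t-1}$ is an order isomorphism from $C_{\geq t-1}$ to $\Path(\Gamma_{t-1})$.
\end{lemma}

\begin{proof}
Suppose that $x\neq x'$ trace the same path, and choose them as short as possible.
They are longer than $t$, since an element of length $t-1$ or $t$ is itself the vertex or edge that it traces.
By minimality $\pre(x)=\pre(x')$ and $\suf(x)=\suf(x')$, contradicting the definition of $t$.
So $\Pi_{t-1}$ is injective, and it is surjective by Lemma~\ref{lem:glue}.
Finally, if $\Pi_{t-1}(x)$ is a subpath of $\Pi_{t-1}(y)$, then it is traced by a factor of $y$, and this factor is $x$ by injectivity.
\end{proof}

Words have no twins, so for them $t=b$.
For permutations we have:

\begin{lemma}
\label{lem:adjacent}
Let $C$ consist of permutations, and let $n>b$.
Then $x_1\dots x_n\in C$ has a twin if and only if $|x_1-x_n|=1$.
\end{lemma}

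\begin{proof}
Twins agree on the comparison of every pair of entries other than the first and the last.
An entry between $x_1$ and $x_n$ in value would determine that comparison too, so there is none.
Conversely, if $|x_1-x_n|=1$, then exchanging $x_1$ and $x_n$ alters only that comparison.
The new permutation has the same proper factors as the old one, and so belongs to $C$, because $n>b$.
\end{proof}

To detect such permutations we draw a horizontal line between $x_1$ and $x_n$, and record where it cuts each factor of length $b$.

\begin{lemma}
\label{lem:compute}
The value of $t$, finite or infinite, can be computed from $B$ and $b$.
\end{lemma}

\begin{proof}
We may assume that $C$ consists of permutations.
The \emph{signed pattern} of a sequence of distinct non-zero reals is its pattern together with the signs of its entries.
Let $\Delta$ be the graph whose vertices and edges are the signed patterns of lengths $b-1$ and $b$ with underlying pattern in $C$, each edge going from its signed prefix to its signed suffix.
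This graph is finite and computable.
Call an edge \emph{initial} if no entry lies strictly between $0$ and its first entry, and \emph{final} if no entry lies strictly between $0$ and its last entry.
We claim that, for $n>b$, the following are equivalent:
\begin{parts}
\item
$C$ has twins of length $n$;
\item
$\Delta$ has a path of length $n-b+1$ whose first edge is initial and whose last edge is final.
\end{parts}

Suppose that $x_1\dots x_n\in C$ has a twin, so that $|x_1-x_n|=1$.
Subtract $(x_1+x_n)/2$ from every entry.
The signed patterns of the successive blocks of length $b$ then form a path as in (ii).

Conversely, take such a path.
There is a sequence $x_1,\dots,x_n$ of distinct non-zero reals whose blocks of length $b$ realise its edges in order.
To build it, start with the first edge.
Each further edge requires the new entry to lie in one of the open intervals cut out by $0$ and the preceding $b-1$ entries, and we choose an unused number there.
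Now move $x_1$ and $x_n$ towards $0$, keeping their signs, until they are distinct and smaller in absolute value than all the other entries.
The only block of length $b$ containing $x_1$ is the first.
It does not contain $x_n$, as $n>b$, and $x_1$ passes none of its entries, as the first edge is initial.
The same reasoning applies to $x_n$ and the last block.
So no block of length $b$ changes its pattern, and the pattern of the new sequence belongs to $C$.
Its first and last entries differ by $1$, and (i) follows from Lemma~\ref{lem:adjacent}.

It remains to inspect $\Delta$.
If some cycle can be reached from the end of an initial edge, and can reach the start of a final edge, then there are arbitrarily long paths as in (ii), and $t=\infty$.
Otherwise no such path repeats an internal vertex, so we can list them all and read off $t$.
\end{proof}

\section{Consecutive orderings: atomicity}
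\label{sec:atomic}

In this section $\Gamma:=\Gamma_{b-1}$ and $\Pi:=\Pi_{b-1}$.
A vertex is \emph{before} an edge $e$ if there is a path from it to the start of $e$, and \emph{after} $e$ if there is a path to it from the end of $e$; paths of length $0$ are included.

\begin{thm}
\label{thm:atomic}
Suppose that $C_b\neq\emptyset$.
Then $C$ is atomic if and only if the following hold:
\begin{parts}
\item
every element of $C$ shorter than $b$ is a factor of an element of $C_b$;
\item
every two edges of $\Gamma$ lie on a common path;
\item
whenever an edge $e$ of $\Gamma$ lies on no cycle, all vertices before $e$ have in-degree $\leq 1$, all vertices after $e$ have out-degree $\leq 1$, and $t=b$.
\end{parts}
\end{thm}

\begin{proof}
We begin with an observation needed in both directions.

\begin{claim}
\label{cl:extend}
If \textup{(i)} and \textup{(ii)} hold, and $e$ lies on no cycle, then every path in $\Gamma$ is a subpath of a path through $e$.
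\end{claim}

By (i), every vertex is incident with an edge.
By (ii), every edge other than $e$ has both ends before $e$ or both ends after $e$.
No vertex is both before and after $e$.
So a path not using $e$ lies wholly before or wholly after $e$, and can be extended to meet it.
This proves the claim.

($\Rightarrow$)
A short element and an element of $C_b$ have a common upper bound.
This has length at least $b$, and so one of its factors of length $b$ contains the short element, proving (i).
A common upper bound of two edges traces a path through both, proving (ii).
For (iii), let $e$ lie on no cycle.

\begin{claim}
\label{cl:align}
If $x,x'\in C$ have equal length, and $e$ occurs at the same position in $\Pi(x)$ and $\Pi(x')$, then $x=x'$.
\end{claim}

Indeed, let $z\in C$ contain $x$ and $x'$.
The path $\Pi(z)$ uses $e$ only once, so the copies of $x$ and $x'$ occupy the same block of $z$, as claimed.

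If a vertex after $e$ had distinct outgoing edges $f$ and $f'$, there would be paths $e\pi f$ and $e\pi f'$, and elements tracing them would contradict Claim~\ref{cl:align}.
The condition on in-degrees is dual.
Finally, suppose that $y,y'$ are twins longer than $b$.
They trace the same path $\pi$, which extends to a path $\xi\pi\eta$ through $e$ by Claim~\ref{cl:extend}.
Use Lemma~\ref{lem:glue} to glue elements tracing $\xi$ and $\eta$ to the two ends of $y$, and likewise of $y'$.
We obtain two distinct elements tracing $\xi\pi\eta$, again contradicting Claim~\ref{cl:align}.
Hence $t=b$.

($\Leftarrow$)
We need a common upper bound for $x,y\in C$, and by (i) may assume that $x,y\in C_{\geq b}$.

Suppose first that every edge lies on a cycle.
Then the vertices of any path are mutually reachable, so by (ii) there is a path $\pi$ from the end of $\Pi(x)$ to the start of $\Pi(y)$.
Gluing $x$, an element tracing $\pi$, and $y$ gives the required bound.

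Suppose now that $e$ lies on no cycle.
By Claim~\ref{cl:extend}, the paths $\Pi(x)$ and $\Pi(y)$ extend to paths $\xi e\eta$ and $\xi'e\eta'$.
By the degree conditions, the longer of $\xi,\xi'$ ends with the shorter, and the longer of $\eta,\eta'$ begins with the shorter.
The two longer ones, joined by $e$, form a path containing $\Pi(x)$ and $\Pi(y)$.
Since $t=b$, Lemma~\ref{lem:iso} turns this path into a common upper bound for $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:words}\textup{(i)} and \ref{thm:perms}\textup{(i)}]
If $C_b=\emptyset$, then all elements of $C$ are shorter than $b$, and we search among them for common upper bounds.
Otherwise we test the conditions of Theorem~\ref{thm:atomic}.
The equality $t=b$ is decided by Lemma~\ref{lem:compute}, and the rest is a finite check on $\Gamma$ and on the elements of length at most $b$.
\end{proof}

\section{Consecutive orderings: wqo}
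\label{sec:wqo}

\begin{thm}
\label{thm:wqo}
The set $C$ is wqo if and only if $t$ is finite and $\Gamma_{t-1}$ has no in-out cycle.
\end{thm}

\begin{proof}
If $t$ is finite, then $C_{\geq t-1}$ contains all but finitely many elements of $C$, and the assertion follows from Lemma~\ref{lem:iso} and Theorem~\ref{thm:paths}.

It remains to rule out the possibility that $t=\infty$ and $C$ is wqo.
In that case we can choose pairs of twins $(x_i,x_i')$ with $b\leq|x_1|<|x_2|<\cdots$.
As $C\times C$ is wqo, there are $i<j$ such that
\[
x_i\leq x_j\quad\text{and}\quad x_i'\leq x_j'.
\]
Now $x_i'$ is a proper factor of $x_j'$, and twins have the same proper factors.
Hence $x_j$ contains both $x_i$ and $x_i'$.

Put $m:=|x_i|-1$.
In $\Gamma_m$ the twins $x_i$ and $x_i'$ are distinct edges with the same start $u$ and the same end $v$.
The path $\Pi_m(x_j)$ uses both, and in between it travels from $v$ to $u$.
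So $x_i$ lies on a cycle.
This cycle is in-out, since $u$ has two outgoing edges and $v$ has two incoming edges.
By Corollary~\ref{cor:inout}, $C$ is not wqo, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:words}\textup{(ii)} and \ref{thm:perms}\textup{(ii)}]
Compute $t$ by Lemma~\ref{lem:compute}.
If it is finite, construct $\Gamma_{t-1}$ and examine its finitely many cycles.
Theorem~\ref{thm:wqo} then gives the answer.
\end{proof}

\begin{examples}
We illustrate the two criteria on sets considered in \cite{MR}.
\begin{parts}
\item
Let $C=\Av(132,213,231,321)$ and $b=3$.
The graph $\Gamma_2$ consists of the edge $312$, which lies on no cycle, followed by the loop $123$.
For every $n\geq 4$ the permutations
\[
(n-1,1,2,\dots,n-2,n)\quad\text{and}\quad(n,1,2,\dots,n-2,n-1)
\]
are twins.
So $t=\infty$, and $C$ is neither atomic nor wqo.
\item
Let $C=\Av(231,312,321,1243,3142)$ and $b=4$.
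In $\Gamma_3$ the edges $1324$ and $2143$ form a cycle, from which the only other non-loop edge, $2134$, leads to the only loop, $1234$.
Every member of $C_3\cup C_4$ has its first entry below its last.
Hence $x_1<x_3<x_n$ whenever $x_1\dots x_n\in C$ and $n\geq 5$, and so $t=4$ by Lemma~\ref{lem:adjacent}.
The remaining conditions of Theorems~\ref{thm:atomic} and \ref{thm:wqo} hold by inspection, and $C$ is both atomic and wqo.
\end{parts}
\end{examples}

\end{document}
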